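\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\lo}{{\rm low}}
\newcommand{\ce}{{\rm cen}}
\newcommand{\ten}{{\rm ten}}
\newcommand{\BR}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\GeV}{\,{\rm GeV}}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}

\begin{center}
{\LARGE\bf A sum rule for $R_{K^*}$ at low $q^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The lepton universality ratio $R_{K^*}$ in the lowest $q^2$ bin responds only weakly to heavy new physics. This has so far been established by varying a few Wilson coefficients at a time, and exceptions are known. In this work, we eliminate the Wilson coefficients instead. We derive a sum rule that gives $R_{K^*}$ in the bin $[0.1,1.1]\GeV^2$ in terms of $R_K$ and of $R_{K^*}$ and the $K^*$ polarisation in the bin $[1.1,6]\GeV^2$. It holds for all vector, axial-vector, scalar, pseudo-scalar and tensor operators at once, with complex coefficients of any size in both lepton flavours. The part of the charm loop that can mimic $C_7$ or $C_9$ cancels identically. The remaining hadronic term is given explicitly and vanishes for lepton universal couplings. With LHCb data and a stated bound on this term, we obtain $0.90<R_{K^*}^\lo<1.06$ at $2\sigma$, an interval 2.5 times narrower than the direct measurement. Tensor operators in the electron mode raise the upper end to $1.10$ and leave the lower end unchanged. We also bound $R_\phi$ at low $q^2$, and give a test for light bosons that is insensitive to heavy new physics.
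\end{abstract}

\section{Introduction}

The LHCb collaboration has measured the ratios
\begin{equation}
R_{K^{(*)}}=\frac{\BR(B\to K^{(*)}\mu^+\mu^-)}{\BR(B\to K^{(*)}e^+e^-)}
\end{equation}
in a low bin, $q^2\in[0.1,1.1]\GeV^2$, and a central bin, $q^2\in[1.1,6]\GeV^2$ \cite{LHCbR}. The results, collected with our other inputs in table~\ref{data}, agree with the Standard Model (SM) and supersede the deficits reported earlier \cite{LHCb17}. They do not force the electron and muon Wilson coefficients to be close, since large differences can hide in complex phases \cite{Fleischer}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Observable & low bin & central bin & Ref.\\
\hline
$R_K$ & $0.994^{+0.095}_{-0.086}$ & $0.949\pm0.047$ & \cite{LHCbR}\\
$R_{K^*}$ & $0.927^{+0.100}_{-0.094}$ & $1.027\pm0.075$ & \cite{LHCbR}\\
$R_\phi^{-1}$ & $1.57^{+0.28}_{-0.25}$ & & \cite{LHCbphi}\\
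\hline
$F_L^\mu,\ S_3^\mu$ & & $0.700\pm0.028,\ -0.012\pm0.025$ & \cite{LHCbmu}\\
$F_L^e,\ S_3^e$ & & $0.58\pm0.07,\ 0.00\pm0.05$ & \cite{LHCbe}\\
\hline
$10^7\,\BR(B^0\to K^{*}\mu^+\mu^-)$ & $0.97$ & $1.68$ & \cite{LHCbBR}\\
$10^7\,\BR(B^+\to K\mu^+\mu^-)\,\tau_{B^0}/\tau_{B^+}$ & $0.31$ & $1.10$ & \cite{LHCbBRK}\\
\hline
\end{tabular}
\caption{Experimental inputs, with errors added in quadrature. The low-bin branching ratios are measured up to $0.98\GeV^2$, and we have added an estimate of about 10\% for the rest of the bin. The branching ratios multiply only small flavour differences, so 10\% accuracy is sufficient.\label{data}}
\end{table}

The low bin of $R_{K^*}$ is special because the lepton universal photon pole dominates it. Ghosh \cite{Ghosh} varied one or two real Wilson coefficients at a time, found that none of these choices reproduced the 2017 value within $1\sigma$ together with the other ratios, and proposed a light vector boson. Related scans can be found in \cite{DAmico,Geng}. Tensor operators were later found to give a larger effect \cite{Bardhan}, and Kumar and London \cite{Kumar} came within about $1\sigma$ using vector operators in both flavours. Light states were examined in \cite{Altmannshofer}, starting from the observation that contact interactions typically move the low bin by at most 10\%. These studies do not determine what \emph{arbitrary} heavy new physics (NP) can do. Analytic relations between $R_K$ and $R_{K^*}$ are known \cite{HS,HN}, but they neglect photon exchange and therefore do not apply to the low bin.

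In this work, we answer the general question with a sum rule, Eq.~\eqref{sumrule}, which to our knowledge is new. The idea of eliminating Wilson coefficients between universality ratios is borrowed from charged-current decays \cite{Blanke,Endo}. The use of electron--muon differences to suppress the charm loop goes back to \cite{Capdevila,Serra}. Our observation is that the differences of the polarised rates, photon pole included, depend on so few combinations of couplings that existing measurements fix them.

Section~\ref{ham} sets up the operators and the decay rates. In section~\ref{results} we derive the sum rule, bound its corrections and apply it to $R_{K^*}$, $R_\phi$ and light bosons. Section~\ref{summary} is a summary.

\section{$b\to s$ effective Hamiltonian and decay rates}
\label{ham}

We write ${\cal H}_{\rm eff}=-(4G_F/\sqrt2)V_{tb}V_{ts}^*\sum_iC_i{\cal O}_i+{\rm h.c.}$, with
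\begin{align}
{\cal O}_{7^{(\prime)}}&=\tfrac{e\,m_b}{16\pi^2}(\bar s\sigma_{\mu\nu}P_{R(L)}b)F^{\mu\nu}, &
{\cal O}_{T[T5]}&=\tfrac{\alpha}{4\pi}(\bar s\sigma_{\mu\nu}b)(\bar\ell\sigma^{\mu\nu}[\gamma_5]\ell),\nonumber\\
{\cal O}_{9^{(\prime)}[10^{(\prime)}]}&=\tfrac{\alpha}{4\pi}(\bar s\gamma_\mu P_{L(R)}b)(\bar\ell\gamma^\mu[\gamma_5]\ell), &
{\cal O}_{S^{(\prime)}[P^{(\prime)}]}&=\tfrac{\alpha}{4\pi}(\bar sP_{R(L)}b)(\bar\ell[\gamma_5]\ell).
\end{align}
The ten semileptonic coefficients are complex and are independent for $\ell=e$ and $\mu$. Arbitrary four-quark and chromomagnetic operators may also be present. We work at leading order in $\alpha$, treat the $K^*$ as narrow, and set $m_\ell=0$ until section~\ref{mass}.

There are four channels: the $K^*$ polarisations $\lambda=0,\parallel,\perp$, and the kaon, $\lambda=K$. We assign $\eta=-$ to $\lambda=0,\parallel$ and $\eta=+$ to $\lambda=\perp,K$, and define
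\begin{gather}
v_\eta=C_9+\eta C_{9'},\qquad a_\eta=C_{10}+\eta C_{10'},\qquad d_\eta=\frac{2m_b}{M}(C_7^{\rm eff}+\eta C_{7'}),\nonumber\\
\sigma_\eta=\frac{3M^2}{2}\,\frac{|C_S+\eta C_{S'}|^2+|C_P+\eta C_{P'}|^2}{(m_b-\eta m_s)^2},\qquad t=|C_T|^2+|C_{T5}|^2 .
\end{gather}
Here $M$ is the $B$ mass. Let $m$ be the mass of the final meson, $k$ twice its momentum divided by $M$, and $\hat s=q^2/M^2$. Integrating the general angular distributions of \cite{BHvD,BHP} over the angles gives
\begin{equation}
\frac{d\BR_\lambda}{dq^2}=\cN k\Big[\,\big|\cF_\lambda(v_\eta+h_\lambda)+\cG_\lambda d_\eta\big|^2+\cF_\lambda^2|a_\eta|^2+\hat s\,\cE_\lambda^2\,\sigma_\eta+8\hat s\,\cG_\lambda^2\,t\,\Big],
\label{rate}
\end{equation}
where $\cN=\tau_{B^0}G_F^2\alpha^2|V_{tb}V_{ts}^*|^2M^3/(1536\pi^5)$. The same lifetime is used for all channels. In terms of the usual form factors \cite{BSZ,BZ},
\begin{align}
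\cF_0&=\frac{8m}{M}A_{12}, & \cG_0&=\frac{4m}{M+m}T_{23}, & \cE_0&=kA_0,\nonumber\\
\cF_\parallel&=\sqrt{2\hat s}\,\Big(1+\frac mM\Big)A_1, & \cG_\parallel&=\sqrt{\frac2{\hat s}}\,\Big(1-\frac{m^2}{M^2}\Big)T_2, & \cE_\parallel&=0,\nonumber\\
\cF_\perp&=\sqrt{2\hat s}\,\frac{kM}{M+m}V, & \cG_\perp&=\sqrt{\frac2{\hat s}}\,kT_1, & \cE_\perp&=0,\nonumber\\
\cF_K&=kf_+, & \cG_K&=\frac{kM}{M+m}f_T, & \cE_K&=\Big(1-\frac{m^2}{M^2}\Big)f_0 .
\end{align}
The function $h_\lambda(q^2)$ contains all non-local hadronic effects, including the charm loop and the light resonances. It reaches the leptons through a photon and is therefore the same for $e$ and $\mu$.

The polarised rates are measured through $\BR_0=F_L\BR_{K^*}$ and $\BR_{\perp,\parallel}=[\frac12(1-F_L)\pm S_3]\BR_{K^*}$.\footnote{Tensor operators enter $S_3$ with a different weight (see section~\ref{mass}). This changes our result for $R_{K^*}^\lo$ by less than $0.003$.}

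For each bin $b$ we need the integrals
\begin{equation}
\{W,\ \Phi,\ \Sigma,\ \Theta,\ H\}_\lambda^b=\int_b dq^2\,k\,\{\cF_\lambda^2,\ \cF_\lambda\cG_\lambda,\ \hat s\cE_\lambda^2,\ 8\hat s\cG_\lambda^2,\ \cF_\lambda^2h_\lambda\}.
\end{equation}
The first four integrands have no photon pole and are nearly linear in $q^2$. We evaluated them by hand with Simpson's rule. The inputs and results are given in tables~\ref{ff} and \ref{int}.

As a check, the central-bin coefficients of $C_9C_{9'}$ and $|C_T|^2$ in $\BR_{K^*}$, relative to that of $|C_9|^2$, come out as $-1.49$ and $16.0$. Equation (A5) of \cite{Bardhan} has $-1.48$ and $16.7$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|ccccc|c|}
\hline
$q^2\ [{\rm GeV}^2]$ & 0.1 & 0.6 & 1.1 & 3.55 & 6.0 & $B_s\to\phi$, 0.6\\
\hline
$k$ ($K^*$) & 0.9674 & 0.9484 & 0.9293 & 0.8351 & 0.7394 & 0.9415\\
$A_{12}$ & 0.2705 & 0.2727 & 0.2751 & 0.2874 & 0.3015 & 0.2713\\
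$T_{23}$ & 0.6711 & 0.6768 & 0.6827 & 0.7149 & 0.7538 & 0.6539\\
$A_1$ & 0.3006 & 0.3039 & 0.3072 & 0.3252 & 0.3468 & 0.2939\\
$T_2$ & 0.3106 & 0.3136 & 0.3167 & 0.3337 & 0.3542 & 0.3039\\
$V$ & 0.3821 & 0.3927 & 0.4038 & 0.4663 & 0.5460 & 0.3722\\
$T_1$ & 0.3117 & 0.3206 & 0.3298 & 0.3816 & 0.4473 & 0.3104\\
$A_0$ & 0.3722 & 0.3834 & 0.3951 & 0.4601 & 0.5414 & \\
\hline
$k$ ($K$) & 0.9876 & 0.9694 & 0.9511 & 0.8614 & 0.7712 & \\
$f_+$ & 0.3367 & 0.3457 & 0.3551 & 0.4084 & 0.4775 & \\
$f_T$ & 0.3609 & 0.3707 & 0.3811 & 0.4397 & 0.5158 & \\
$f_0$ & 0.3309 & 0.3354 & 0.3400 & 0.3646 & 0.3929 & \\
\hline
\end{tabular}
\caption{Form factors from the central values of the combined sum rule and lattice fit of \cite{BSZ}, and from \cite{BZ} for $B\to K$. The digits are kept so that the arithmetic can be followed.\label{ff}}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|cccc|cccc|}
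\hline
$\lambda$ & $W^\lo$ & $\Phi^\lo$ & $\Sigma^\lo$ & $\Theta^\lo$ & $W^\ce$ & $\Phi^\ce$ & $\Sigma^\ce$ & $\Theta^\ce$\\
\hline
$0$ & 0.1299 & 0.1378 & 0.00270 & 0.025 & 0.6220 & 0.6616 & 0.0762 & 0.714\\
$\parallel$ & 0.00516 & 0.2053 & 0 & 1.408 & 0.1510 & 1.0088 & 0 & 6.876\\
$\perp$ & 0.00413 & 0.1836 & 0 & 1.402 & 0.1142 & 0.8661 & 0 & 6.632\\
$K$ & 0.1089 & 0.1068 & 0.00231 & 0.018 & 0.5222 & 0.5141 & 0.0708 & 0.514\\
\hline
\end{tabular}
\caption{The bin integrals in GeV$^2$.\label{int}}
\end{table}

\section{Results}
\label{results}

\subsection{All Wilson coefficients at a time}

Let $\Delta_\lambda^b=\BR_\lambda^{b,e}-\BR_\lambda^{b,\mu}$. When the square in Eq.~\eqref{rate} is expanded, the term $|\cF_\lambda h_\lambda+\cG_\lambda d_\eta|^2$ is the same for both flavours. It contains the photon pole, and it drops out of the difference. What remains is
\begin{equation}
\Delta_\lambda^b/\cN=W_\lambda^b\,x_\eta+\Phi_\lambda^b\,y_\eta+\Sigma_\lambda^b\,(\sigma_\eta^e-\sigma_\eta^\mu)+\Theta_\lambda^b\,(t^e-t^\mu)+2\,\Re(\delta_\eta^*H_\lambda^b),
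\label{diff}
\end{equation}
where
\begin{equation}
\delta_\eta=v_\eta^e-v_\eta^\mu,\qquad y_\eta=2\,\Re(\delta_\eta^*d_\eta),\qquad x_\eta=|v^e_\eta|^2+|a^e_\eta|^2-|v^\mu_\eta|^2-|a^\mu_\eta|^2 .
\end{equation}
No expansion in the NP couplings has been made.

In the conjugate decay the Wilson coefficients are complex conjugated and $h_\lambda$ is replaced by some function $h_\lambda^{\rm CP}$. Hence Eq.~\eqref{diff} also holds for CP-averaged rates, with $h_\lambda\to\frac12(h_\lambda+h_\lambda^{{\rm CP}*})$. We use this average from now on. It is real if the hadronic operators carry no weak phase relative to $V_{tb}V_{ts}^*$.

We first remove $\sigma_+$, which appears only in $B\to K$. For any kaon quantity $X$, define
\begin{equation}
\widetilde X_K=X_K^\lo-\rho X_K^\ce,\qquad \rho=\Sigma_K^\lo/\Sigma_K^\ce=0.0326 .
\end{equation}
Then $\widetilde\Sigma_K=0$, while $\widetilde W_K=0.0918$, $\widetilde\Phi_K=0.0900$ and $\widetilde\Theta_K=0.001$ in GeV$^2$.

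Next we choose four numbers such that
\begin{equation}
X_0^\lo+X_\parallel^\lo=c_0X_0^\ce+c_\parallel X_\parallel^\ce,\qquad
X_\perp^\lo+c_K\widetilde X_K=c_\perp X_\perp^\ce
\label{system}
\end{equation}
hold for both $X=W$ and $X=\Phi$. These are two $2\times2$ systems. Their determinants have moduli $0.528$ and $0.069\GeV^4$, and the solution is
\begin{equation}
c_0=0.160,\qquad c_\parallel=0.235,\qquad c_\perp=0.238,\qquad c_K=0.251 .
\label{cs}
\end{equation}

Now insert Eq.~\eqref{diff} into $\Delta_{K^*}^\lo+c_K\widetilde\Delta_K-\sum_\lambda c_\lambda\Delta_\lambda^\ce$. Here and below, sums over $\lambda$ run over the three $K^*$ polarisations, and $\Delta_{K^*}=\sum_\lambda\Delta_\lambda$. By Eq.~\eqref{system}, $x_\pm$ and $y_\pm$ cancel. Three terms are left.

\subsubsection*{Scalar and pseudo-scalar operators:}
The coefficient of $\cN(\sigma_-^e-\sigma_-^\mu)$ is $\Sigma_0^\lo-c_0\Sigma_0^\ce=-0.0095\GeV^2$. The same combination of couplings governs the leptonic decay. For $m_\ell=0$,
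\begin{equation}
\BR(B_s\to\ell^+\ell^-)=16\pi^2f_{B_s}^2\Big(\frac{m_{B_s}}{M}\Big)^5\frac{\tau_{B_s}}{\tau_{B^0}}\,\cN\sigma_-=9.1\GeV^2\,\cN\sigma_- .
\end{equation}
This term is therefore $-1.0\times10^{-3}\Delta_{B_s}$, where $\Delta_{B_s}$ is the flavour difference of the leptonic branching ratios. The limit $\BR(B_s\to e^+e^-)<1.1\times10^{-8}$ \cite{LHCbBs}, and the smaller measured muonic rate, keep it at the level of $10^{-4}\,\BR_{K^*}^\lo$.

\subsubsection*{Tensor operators:}
The coefficient of $\cN(t^e-t^\mu)$ is $2.835-3.310=-0.475\GeV^2$. Let $\BR_\ten=\cN t\,(\Theta_\parallel^\ce+\Theta_\perp^\ce)=13.51\GeV^2\,\cN t$ be the tensor part of the transverse rate in the central bin. The term is then $-0.035\,\Delta_\ten$.

The quantity $\BR_\ten$ is itself observable. In the conventions of \cite{BHvD} it equals $\frac23\tau_{B^0}\int_\ce dq^2\,(J_{1s}-3J_{2s})$. Since every term in Eq.~\eqref{rate} is non-negative, it also obeys
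\begin{equation}
0\le f_\ten\equiv\BR_\ten/\BR_{K^*}^\ce\le1-F_L .
\label{ften}
\end{equation}

\subsubsection*{The sum rule:}
The third term is the non-local one, which we call $\Omega$. Collecting everything, we obtain
\begin{equation}
\boxed{\ \Delta_{K^*}^\lo+c_K\big(\Delta_K^\lo-\rho\,\Delta_K^\ce\big)=\sum_\lambda c_\lambda\Delta_\lambda^\ce-0.035\,\Delta_\ten-0.0010\,\Delta_{B_s}+\Omega\ }
\label{sumrule}
\end{equation}
for all values of the Wilson coefficients, where
\begin{gather}
\Omega=2\cN\,\Re(\delta_-^*e_-+\delta_+^*e_+),\label{Omega}\\
e_-=H_0^\lo+H_\parallel^\lo-c_0H_0^\ce-c_\parallel H_\parallel^\ce,\qquad
e_+=H_\perp^\lo+c_K\widetilde H_K-c_\perp H_\perp^\ce .\nonumber
\end{gather}
The constants depend only on ratios of form factor integrals. They do not involve $C_7$, $m_b$ or the CKM elements. We drop $\Delta_{B_s}$ below.

No further equality holds among the six differences $\Delta_{K^*}^\lo$, $\Delta_\lambda^\ce$ and $\Delta_K^{\lo,\ce}$. Indeed, for $d_\eta\ne0$, $a_\eta^\mu\neq0$ and $h_\lambda=0$, the five quantities $x_\pm$, $y_\pm$ and $\sigma_+^e-\sigma^\mu_+$ can be varied independently. As the determinants above are non-zero, they span five dimensions.

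Equation~\eqref{sumrule} can also be written as
\begin{gather}
\Delta_{K^*}^\lo+c_K\widetilde\Delta_K=c^e\,\BR_{K^*}^{\ce,e}-c^\mu\,\BR_{K^*}^{\ce,\mu}+\Omega,\label{transfer}\\
c^\ell=0.237-0.077F_L^\ell+0.003S_3^\ell-0.035f_\ten^\ell .\nonumber
\end{gather}
To bound $c^\ell$, split the central rate into its three (axial) vector parts and its full tensor part. These four parts are non-negative. They enter with the weights $c_0$, $c_\parallel$, $c_\perp$ and $2.835/14.22=0.199$, and $c^\ell$ is the corresponding average. Hence
\begin{equation}
0.160\le c^\ell\le0.238
\label{window}
\end{equation}
for any combination of operators.

This is the general form of the weak response found in \cite{Ghosh}: apart from $\Omega$, between 16\% and 24\% of the flavour-dependent central rate is passed on to the left-hand side of Eq.~\eqref{transfer}. The tensor operators of \cite{Bardhan} lie inside this window, and so do the vector scenarios of \cite{Kumar}.

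\subsection{Non-local hadronic effects}
\label{nonlocal}

The main difficulty in interpreting $b\to s\mu^+\mu^-$ data is that a contribution
\begin{equation}
h_\lambda\to h_\lambda+\xi_\eta+\zeta_\eta\,\cG_\lambda/\cF_\lambda,
\label{shift}
\end{equation}
with constant $\xi_\eta$ and $\zeta_\eta$, cannot be told apart from a change of $C_{9^{(\prime)}}$ and $C_{7^{(\prime)}}$ \cite{Ciuchini}. It shifts $H$ by $\xi_\eta W+\zeta_\eta\Phi$. By Eq.~\eqref{system}, $e_\pm$ do not change. Thus $\Omega$ depends only on the part of $h_\lambda$ that does not look like short-distance physics, and this part can be studied with muon data alone \cite{Bordone24,LHCbnl}. Moreover, $\Omega=0$ for any $h_\lambda$ if $C_9$ and $C_{9'}$ are lepton universal.

In terms of the bin averages $\bar h=H/W$, and in GeV$^2$,
\begin{align}
e_-&=0.1299\,\bar h_0^\lo+0.0052\,\bar h_\parallel^\lo-0.0996\,\bar h_0^\ce-0.0355\,\bar h_\parallel^\ce,\nonumber\\
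e_+&=0.0041\,\bar h_\perp^\lo+0.0273\,\bar h_K^\lo-0.0043\,\bar h_K^\ce-0.0272\,\bar h_\perp^\ce .
\end{align}
Use Eq.~\eqref{shift} to absorb as much of $h_\lambda$ as desired into $v_\eta$ and $d_\eta$. Suppose that any two of the remaining averages with the same $\eta$ differ by at most $\epsilon$. In each line the positive and negative coefficients have equal sums, so
\begin{equation}
|e_-|\le0.135\,\epsilon\GeV^2,\qquad|e_+|\le0.0314\,\epsilon\GeV^2 .
\label{ebound}
\end{equation}

The bound on $\Omega$ still contains $\delta_\pm$. If $d_\eta$ and $\bar h$ are real, we can eliminate these too, while the semileptonic coefficients remain complex. Consider the measured combinations
\begin{equation}
D_-=\Delta_\parallel^\ce-0.243\,\Delta_0^\ce-0.496\,\Delta_\ten,\qquad
D_+=\Delta_\perp^\ce-1.243\,\widetilde\Delta_K-0.491\,\Delta_\ten .
\end{equation}
The numbers are chosen so that $x_\eta$ and $t^e-t^\mu$ cancel. Equation~\eqref{diff} then gives
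\begin{align}
D_-&=2\cN\,\Re\delta_-\ W_\parallel^\ce\,\big[5.62\,d_-+\bar h_\parallel^\ce-\bar h_0^\ce\big],\nonumber\\
D_+&=2\cN\,\Re\delta_+\ W_\perp^\ce\,\big[6.61\,d_++\bar h_\perp^\ce-1.19\,\bar h_K^\lo+0.19\,\bar h_K^\ce\big].
\end{align}
Solving for $\Re\delta_\pm$ and using Eqs.~\eqref{Omega} and \eqref{ebound}, we find
\begin{equation}
\Omega=\kappa_-D_-+\kappa_+D_+,\qquad
|\kappa_-|\le\frac{0.894\,\epsilon}{5.62|d_-|-\epsilon},\qquad
|\kappa_+|\le\frac{0.276\,\epsilon}{6.61|d_+|-1.19\,\epsilon},
\label{kappa}
\end{equation}
as long as the denominators are positive. The $\kappa_\pm$ do not depend on the semileptonic couplings. Hence the sum rule remains a linear relation among observables however large the NP is, and hadronic effects only shift its coefficients.

The $B\to K^*\gamma$ rate and the photon polarisation \cite{LHCbpol} give $|d_\pm|\approx0.6$. For the numerical results we assume real $d_\pm$ and $\bar h$, with
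\begin{equation}
|d_\pm|\ge0.5,\quad\epsilon\le0.3,\qquad\text{so that}\qquad|\kappa_-|\le0.107,\quad|\kappa_+|\le0.028 .
\label{assume}
\end{equation}
The value of $\epsilon$ is an assumption, not something we derive. For orientation, the $J/\psi$ pole contributes $g/(m_{J/\psi}^2-q^2)$ to $h_0$, with $|g|\approx1.9\GeV^2$ from the $B\to K^*J/\psi$ rate. Its averages over the two bins differ by $0.12$.

\subsection{The muon mass}
\label{mass}

Let $\beta^2=1-4m_\mu^2/q^2$. If the muon has only vector and axial-vector couplings, the distributions of \cite{BHvD,BHP} give
\begin{equation}
\frac{d\BR_\lambda^\mu}{dq^2}=\frac{\beta(3-\beta^2)}{2}\,\frac{d\BR_\lambda^\mu}{dq^2}\bigg|_{m_\mu=0}+\frac32\,\beta(1-\beta^2)\,\cN k\,(\cE_\lambda^2-\cF_\lambda^2)\,|a^\mu_\eta|^2 .
\end{equation}
The first factor is $1-6m_\mu^4/q^4-\dots$. Averaged over the low bin it is $0.993$ for a flat spectrum and $0.983$ for a $1/q^2$ spectrum. We take these as the extreme cases.

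In the second term, $\cE_\lambda^2-\cF_\lambda^2$ vanishes at $q^2=0$. Positivity gives $\cN|a_-^\mu|^2\le\BR_0^\ce/W_0^\ce$ and $\cN|a_+^\mu|^2\le\BR_\perp^\ce/W_\perp^\ce$. With table~\ref{data}, this term lowers $\BR_{K^*}^\lo$ by at most $0.2\%$. The ratio of the physical to the massless low-bin rate is therefore $0.987\pm0.006$. Adding 1\% for QED corrections \cite{BIP}, we use
\begin{equation}
r=0.987\pm0.012 .
\end{equation}
Mass effects in the other terms of Eq.~\eqref{sumrule} change the prediction by less than $0.003$, and we neglect them.

Muonic scalar and tensor operators produce interference terms linear in $m_\mu$, which this estimate does not cover. There is, however, a form of the sum rule that is exact in $m_\mu$. The angular coefficients $J_{2s}$, $J_{2c}$ and $J_3$ of \cite{BHvD}, and the coefficient $c_{2}$ of $\cos^2\theta_\ell$ in $B\to K\ell^+\ell^-$ \cite{BHP}, depend on $m_\ell$ only through an overall factor $\beta^3$. Replace the rates by
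\begin{equation}
\frac{d\BR_0}{dq^2}\to-\frac{4\tau_{B^0}}{3\beta^3}J_{2c},\qquad
\frac{d\BR_{\perp,\parallel}}{dq^2}\to\frac{4\tau_{B^0}}{3\beta^3}(2J_{2s}\pm J_3),\qquad
\frac{d\BR_K}{dq^2}\to-\frac{4\tau_{B^0}}{3\beta^3}c_2 .
\end{equation}
These quantities are given by Eq.~\eqref{rate} with $\sigma_\eta\to0$ and $t\to-2t$. Hence Eq.~\eqref{sumrule} holds for them with $\Delta_{B_s}\to0$ and $\Delta_\ten\to-2\Delta_\ten$, for massive leptons and all ten operators in both flavours.

The data are not published in this form. For the numbers below we therefore set the muonic scalar and tensor coefficients to zero.

\subsection{Heavy new physics and $R_{K^*}$ in the bin $q^2=[0.1,1.1]\GeV^2$}

We have $\Delta_{K^*}^\lo=\BR_{K^*}^{\lo,\mu}(1/R_{K^*}^\lo-1/r)$. With the branching ratios of table~\ref{data}, Eq.~\eqref{transfer} becomes
\begin{equation}
\frac1{R_{K^*}^\lo}=\frac1r+1.73\Big(\frac{c^e}{R_{K^*}^\ce}-c^\mu\Big)-0.080\Big(\frac1{R_K^\lo}-1\Big)+0.009\Big(\frac1{R_K^\ce}-1\Big)+\frac{\Omega}{\BR_{K^*}^{\lo,\mu}} .
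\label{ratios}
\end{equation}

As an illustration, take the 2017 value $R_{K^*}^\ce=0.685$, with $\widetilde\Delta_K\ge0$, $\Omega=0$ and the measured $c^\mu=0.183$. Equation~\eqref{window} then gives $R_{K^*}^\lo\ge0.77$ in the present bin, however many electron operators are switched on.

We now use the current data, first without tensor operators. They give
\begin{equation}
(\Delta_0^\ce,\ \Delta_\parallel^\ce,\ \Delta_\perp^\ce)=(-0.135,\ 0.042,\ 0.066)\,\BR_{K^*}^{\ce,\mu},\qquad\widetilde\Delta_K=(0.0\pm2.9)\times10^{-9},
\end{equation}
and therefore
\begin{equation}
1/R_{K^*}^\lo=1.020+0.130\,\kappa_-+0.115\,\kappa_+ .
\end{equation}
For $\kappa_\pm=0$, the errors are $0.024$ from $R_{K^*}^\ce$, $0.012$ from $r$, $0.010$ from $F_L^{e,\mu}$ and $0.008$ from $R_K$. We treat the measurements as uncorrelated and propagate errors linearly. We do not propagate the form factor errors. A 10\% change in any one $c_\lambda$ moves the central value by at most $0.004$.

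The prediction is linear in each of $\kappa_-$, $\kappa_+$ and the tensor share $f_\ten^e/(1-F_L^e)$, and its error is convex in each of them. The extreme values of the $2\sigma$ interval are thus reached at the corners of the region allowed by Eqs.~\eqref{ften} and \eqref{assume}. These are listed in table~\ref{corners}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|cccc|}
\hline
$(\kappa_-,\kappa_+)$ & $(0,0)$ & $(+,+)$ & $(+,-)$ & $(-,+)$ & $(-,-)$\\
\hline
$f_\ten^e=0$ & 1.020(29) & 1.037(37) & 1.031(35) & 1.009(31) & 1.003(27)\\
$f_\ten^e=1-F_L^e$ & 0.995(27) & 0.965(28) & 0.978(29) & 1.012(31) & 1.025(28)\\
\hline
\end{tabular}
\caption{Predictions for $1/R_{K^*}^\lo$. The signs denote the extreme values in Eq.~\eqref{assume}.\label{corners}}
\end{table}

Hence, at $2\sigma$,
\begin{align}
0.90&<R_{K^*}^\lo<1.06 &&\text{without tensor operators},\label{main}\\
0.90&<R_{K^*}^\lo<1.10 &&\text{with all ten operators in the electron mode}.\label{mainT}
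\end{align}
The direct measurement, which has not been used, allows $0.74<R_{K^*}^\lo<1.13$. Relaxing our assumption to $\epsilon\le0.5$ lowers the limit $0.90$ to $0.87$.

Equation~\eqref{mainT} treats the published $F_L^e$ as the $K^*$ polarisation fraction. It was extracted from a fit without tensor terms \cite{LHCbe}, so this interval should be confirmed with an extraction that uses the kaon angle alone. Equation~\eqref{main} is not affected.

\subsection{Heavy new physics and $R_\phi$ in the low bin}

The largest low-$q^2$ excess among the ratios in table~\ref{data} is in $R_\phi^{-1}$. The decay $B_s\to\phi\ell^+\ell^-$ involves the same $x_\pm$ and $y_\pm$, so we only need to replace the low-bin $K^*$ integrals in Eq.~\eqref{system}. We use the midpoint values in table~\ref{ff} and include the ratio $1.052$ of the factors $\cN$. In GeV$^2$,
\begin{equation}
W_0+W_\parallel=0.1734,\qquad\Phi_0+\Phi_\parallel=0.3735,\qquad W_\perp=0.00358,\qquad\Phi_\perp=0.1705 .
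\end{equation}
This gives $(c_0,c_\parallel,c_\perp,c_K)=(0.225,0.223,0.221,0.236)$, and the tensor coefficient $-0.035$ becomes $-0.031$.

We let Eq.~\eqref{assume} cover the $B_s\to\phi$ averages of $h_\lambda$ as well. The steps of section~\ref{nonlocal} then give $|\kappa_-|\le0.137$ and $|\kappa_+|\le0.026$. The largest $2\sigma$ upper limit occurs at the corner $(+,+)$ without tensors, where $\Delta_\phi^\lo=(1.0\pm3.4)\times10^{-9}$. Thus $\Delta_\phi^\lo<8\times10^{-9}$.

This difference refers to the rates at production. The untagged time-dependent rate is a sum of two exponentials with non-negative coefficients and widths $\Gamma_s(1\pm y_s)$, where $y_s\simeq0.065$ \cite{DeBruyn}. Time integration therefore multiplies each branching ratio by a factor between $1/(1+y_s)$ and $1/(1-y_s)$, whatever the NP phases. Taking the same $r$, and $\BR_\phi^{\lo,\mu}\gtrsim6.8\times10^{-8}$ \cite{LHCbBRphi}, we get
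\begin{equation}
R_\phi^{-1}\le\frac{1+y_s}{1-y_s}\,\frac1r+\frac{8\times10^{-9}}{(1-y_s)\,\BR_\phi^{\lo,\mu}}\lesssim1.3 .
\end{equation}
Under our assumptions, heavy NP cannot produce the central value $1.57$. The measurement is at present only $1.4\sigma$ from the SM \cite{LHCbphi}, so this is a prediction for future data.

\subsection{Light bosons}

The sum rule relies on the Wilson coefficients being independent of $q^2$, and a light mediator violates it. Off-shell exchange of a very light vector, as proposed in \cite{Ghosh}, is strongly constrained by the total $B$ width \cite{Altmannshofer}. On-shell production remains possible.

Consider a narrow, promptly decaying state $X$ with its mass inside the low bin. Neglecting interference, it adds
\begin{equation}
S_X=\Big[\BR(B^0\to K^*X)+(c_K+1.243\,\kappa_+)\frac{\tau_{B^0}}{\tau_{B^+}}\BR(B^+\to KX)\Big]\big[\BR(X\to e^+e^-)-\BR(X\to\mu^+\mu^-)\big]
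\end{equation}
to the right-hand side of Eq.~\eqref{sumrule}. The two production modes enter with the same sign and cannot cancel. Comparing table~\ref{corners} with the measured $R_{K^*}^\lo$ gives, at $2\sigma$,
\begin{equation}
-2\times10^{-8}<S_X<4\times10^{-8}.
\end{equation}
This limit does not require the short-distance amplitude to be that of the SM. It continues to hold when heavy NP is tuned to hide the light state.

\section{Summary}
\label{summary}

We have shown that the electron--muon difference of the $B\to K^*\ell^+\ell^-$ rate at low $q^2$ is fixed by other measurable differences and one explicit hadronic term. The sum rule, Eq.~\eqref{sumrule}, holds to all orders in twenty complex semileptonic Wilson coefficients. It replaces the operator-by-operator scans of earlier work, and the exceptions found to them, by one relation. Neither $C_7$ nor the $C_9$-like part of the charm loop enters it. A version in terms of angular moments is also exact in the muon mass.

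With present data, heavy NP must give $0.90<R_{K^*}^\lo<1.06$, or up to $1.10$ with electronic tensor operators. It must also give $R_\phi^{-1}\lesssim1.3$ in the low bin. A confirmed value outside these ranges would point to a light state, an experimental problem or unexpectedly large hadronic effects.

The numerical intervals, unlike the sum rule itself, rest on Eq.~\eqref{assume}, on real dipole and hadronic terms, and on the absence of muonic scalar and tensor operators. They also neglect experimental correlations. An amplitude analysis of the muon modes that quotes $e_\pm$, together with a joint measurement of the rates and angular moments in both flavours, would remove most of these limitations.

\end{document}
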